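\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\HM}{\mathcal{H}^M}

\begin{document}

\title[The quadratic bound for the Hilbert monomial number]{A short proof of the quadratic lower bound for the Hilbert monomial number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gasull and Santana proved that for each $m\geqslant9$ some planar polynomial vector field with $m$ monomials has at least $\frac12m^2-3m-8$ limit cycles. We give a short proof, based on the observation that $r$ copies of a Li\'enard system can be placed in the plane at the price of $r-1$ extra monomials. We also recover or improve their bounds for $m\leqslant10$, and show that the growth is at least of order $m^2\ln m$.
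\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{Sec1}

The second part of Hilbert's 16th problem concerns the largest number $\mathcal{H}(n)$ of limit cycles, that is, isolated periodic orbits, of a planar polynomial vector field of degree $n$. A lower bound of order $n^2\ln n$ goes back to Christopher and Lloyd \cite{CL}, and a recent preprint of Lundberg \cite{Lun} raises it to $\lfloor n/12\rfloor^4$.

One can also measure a vector field $X=(P,Q)$ by its \emph{number of monomials}, meaning the number of monomials of $P$ plus that of $Q$. The \emph{Hilbert monomial number} $\HM(m)$ is the supremum of the number of limit cycles over all planar polynomial vector fields with $m$ monomials, of any degree. A question of this kind was raised by Boros, Hofbauer, M\"uller and Regensburger \cite{BHMR}. Buzzi, Carvalho and Gasull \cite{BCG} showed that $\HM(m)=0$ for $m\leqslant3$ and gave the first general lower bounds. The main theorem of Gasull and Santana \cite[Theorem~1]{GS} states that $\HM(m)\geqslant\frac12m^2-3m-8$ for $m\geqslant9$. Quadratic growth also follows from \cite{Lun} by counting all monomials up to a given degree, but with leading constant $12^{-4}$.

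Our main purpose is to give a simpler proof of the theorem of Gasull and Santana. It comes out in a slightly stronger form.

\begin{theorem}\label{Main1}
For every $m\geqslant5$ we have $\HM(m)\geqslant\frac12m^2-3m+4$.
\end{theorem}

The proof in \cite{GS} perturbs a Hamiltonian system of high degree with two rows of centers. It controls the signs of Abelian integrals in all the period annuli at once, by an induction in which each new monomial has an exponent much larger than the previous ones. We keep from \cite{GS} the two rows of nests, and the plan of spending half of the monomials on the number of nests and half on the number of cycles in each. But we study only one nest, around a linear center, where the integral is a polynomial that can be prescribed at will. The other nests are copies of it, so neither an induction nor any estimate of integrals is needed. The resulting system is
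\[
\dot x=\varepsilon R(x^2)-\frac{p(y)}{\delta},\quad \dot y=2\delta(x^3-x),
\]
where $R$ and $p$ are odd polynomials and $\varepsilon$ and $\delta$ are small.

The new step is the way of copying. The usual way is to pull back by a polynomial map \cite{CL,EKM}. For the system $\dot x=F(x)-y$, $\dot y=G(x)$ and the map $y\mapsto p(y)$ this creates the product $p'(y)F(x)$, so numbers of monomials multiply. Instead we just replace $y$ by a polynomial that has slope $1$ at many of its roots, and rescale. The copies are then only approximate, which is enough, and numbers of monomials add.

With some more work we also obtain the remaining lower bounds of \cite{GS}.

\begin{theorem}\label{Main2}
Let $m\geqslant4$. Then $\HM(m)\geqslant12$, and $\HM(m)\geqslant4ns$ for all positive integers $n$, $s$ with $n+2s+1\leqslant m$. In particular, $\HM(m)\geqslant4\lfloor(m-1)^2/8\rfloor$.
\end{theorem}

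This contains \cite[Theorem~2]{GS}, as Table~\ref{Table1} shows. Taking $s=\lfloor r/2\rfloor+1$, it also contains the bound $\HM(n+r+4)\geqslant2n(r+1)+n(1+(-1)^r)$ of \cite[Proposition~1]{GS}. The number $12$ comes from a system with four monomials, real exponents and three limit cycles in the first quadrant. The existence of such a system is due to Boros and Hofbauer \cite{BH} and is quoted in \cite{GS}. We include a proof that uses no Lyapunov constants.

\begin{table}[h]
\caption{Lower bounds for $\HM(m)$ when $m$ is small.}\label{Table1}
\begin{tabular}{l c c c c c c c}
\hline
$m$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$\\
\hline
Gasull and Santana \cite{GS} & $12$ & $12$ & $12$ & $16$ & $20$ & $24$ & $32$\\
Theorem~\ref{Main2} & $12$ & $12$ & $12$ & $16$ & $24$ & $32$ & $40$\\
\hline
\end{tabular}
\end{table}

Section~\ref{Sec2} recalls two classical facts. Section~\ref{Sec3} begins with the proof of Theorem~\ref{Main1}, which needs only Lemmas~\ref{Copy} and~\ref{Seed}, and then turns to Theorem~\ref{Main2}. In Section~\ref{Sec4} we deduce from Lemma~\ref{Copy} that $\HM(m)$ grows faster than quadratically.

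\section{Persistence and the Poincar\'e--Pontryagin Theorem}\label{Sec2}

All vector fields below are analytic. We call a limit cycle \emph{odd} if it has odd multiplicity, that is, if the displacement map on a transversal segment changes sign at it.

\begin{remark}\label{Persist}
Odd limit cycles persist under perturbations that are $C^1$-small on a neighborhood of the cycle. Indeed, the perturbed displacement map still takes both signs and is analytic, so it changes sign at an isolated zero. In particular we may add new monomials with small coefficients. Hence a polynomial vector field with \emph{at most} $m$ monomials and $N$ odd limit cycles shows that $\HM(m)\geqslant N$.
\end{remark}

Let $\gamma_h\subset\{H=h\}$, with $h$ in an open interval, be a continuous family of periodic orbits of the Hamiltonian vector field $(-H_y,H_x)$. Let $\Gamma_h$ be the compact region bounded by $\gamma_h$, and let
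\[
X_\varepsilon=(-H_y,H_x)+\varepsilon(f,g)+O(\varepsilon^2)
\]
be an analytic family of vector fields on an open set containing these regions. For the following theorem see, for instance, \cite[Part~II, Chapter~2]{CLT}.

\begin{theorem}[Poincar\'e--Pontryagin]\label{PP}
In the coordinate $h$, the displacement map of $X_\varepsilon$ is $\pm\varepsilon I(h)+O(\varepsilon^2)$, where the sign is the orientation of the orbits and
\[
I(h)=\iint_{\Gamma_h}(f_x+g_y)\,dx\,dy.
\]
Hence, if $I$ changes sign $N$ times, then for small $\varepsilon\neq0$ the vector field $X_\varepsilon$ has at least $N$ odd limit cycles in the annulus $\bigcup_h\gamma_h$.
\end{theorem}

For Theorem~\ref{Main1} we use this only for a linear center, where it is first order averaging in polar coordinates.

\section{Proof of the main results}\label{Sec3}

\begin{lemma}\label{Copy}
Let $F$ and $G$ be polynomials with at most $k$ monomials between them, and suppose that the Li\'enard system
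\begin{equation}\label{Lienard}
\dot x=F(x)-y,\quad \dot y=G(x)
\end{equation}
has $N$ odd limit cycles. Then $\HM(k+r)\geqslant rN$ for every $r\geqslant1$.
\end{lemma}

\begin{proof}
Take a set $S$ of $r$ real numbers with $S=-S$. By Hermite interpolation there is a unique polynomial $p$ of degree at most $2r-1$ such that
\[
p(a)=0,\quad p'(a)=1\quad\text{for all }a\in S.
\]
Since $-p(-y)$ satisfies the same conditions, $p$ is odd. So the system
\begin{equation}\label{Copied}
\dot x=F(x)-\frac{p(y)}{\delta},\quad \dot y=\delta G(x)
\end{equation}
has at most $k+r$ monomials. For $a\in S$, the substitution $y=a+\delta v$ turns it into
\[
\dot x=F(x)-v+O(\delta),\quad \dot v=G(x),
\]
which tends to \eqref{Lienard} in $C^1$ on compact sets as $\delta\to0$. By Remark~\ref{Persist}, for small $\delta>0$ system \eqref{Copied} has $N$ odd limit cycles within distance $O(\delta)$ of each of the $r$ lines $y=a$, hence $rN$ distinct ones.
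\end{proof}

The next lemma combines the classical computation of Lins, de Melo and Pugh \cite{LMP} with the doubling substitution $z=x^2$ of Christopher and Lloyd \cite{CL}.

\begin{lemma}\label{Seed}
For every $n\geqslant1$ there is a polynomial $R$ with at most $n+1$ monomials such that, for small $\varepsilon>0$, the system
\begin{equation}\label{Double}
\dot x=\varepsilon R(x^2)-y,\quad \dot y=2x(x^2-1)
\end{equation}
has at least $2n$ odd limit cycles.
\end{lemma}

\begin{proof}
On each of the half-planes $x>0$ and $x<0$, putting $z=x^2$ and dividing the vector field by $2x$ gives
\[
\dot z=\varepsilon R(z)-y,\quad \dot y=z-1,\qquad z>0.
\]
It suffices to find $n$ odd limit cycles of this system. For $\varepsilon=0$ its periodic orbits bound the discs $D_\rho$ with center $(1,0)$ and radius $\rho\in(0,1)$. Let
\[
J_k(\rho)=\iint_{D_\rho}z^{2k}\,dz\,dy=\rho^2\iint_{u^2+v^2\leqslant1}(1+\rho u)^{2k}\,du\,dv.
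\]
Odd powers of $u$ integrate to zero and even powers do not, so $J_k/\rho^2$ is a polynomial in $\rho^2$ of degree exactly $k$. Hence, by choosing $R$ in the span of $z,z^3,\dots,z^{2n+1}$, we can make
\[
\iint_{D_\rho}R'(z)\,dz\,dy=\rho^2q(\rho^2)
\]
for any polynomial $q$ of degree $n$. Take $q$ with $n$ simple roots in $(0,1)$ and apply Theorem~\ref{PP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
Lemma~\ref{Copy} applies to \eqref{Double} with $k=n+3$ and $N=2n$, so
\[
\HM(n+r+3)\geqslant2nr\quad\text{for all }n,r\geqslant1.
\]
Choose $n+r=m-3$ with $|n-r|\leqslant1$. Then
\[
2nr\geqslant\tfrac12\big((m-3)^2-1\big)=\tfrac12m^2-3m+4.\qedhere
\]
\end{proof}

We turn to Theorem~\ref{Main2}. By a \emph{power-law system} we mean a vector field on the open first quadrant whose components are finite sums of monomials with real exponents. The following device is taken from the proof of \cite[Theorem~2]{GS}.

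\begin{lemma}\label{Fold}
If a power-law system with at most $m$ monomials has $N$ odd limit cycles, then $\HM(m)\geqslant4N$.
\end{lemma}

\begin{proof}
By Remark~\ref{Persist} we may assume that the exponents are rational, with common denominator $d$. Write the system as $\dot x=xA$, $\dot y=yB$. The map $(x,y)=(u^{2d},v^{2d})$ sends each open quadrant diffeomorphically onto the first one, and the system becomes $\dot u=uA/(2d)$, $\dot v=vB/(2d)$. Here $A$ and $B$ are now Laurent polynomials in $u^2$ and $v^2$. Multiplying by a high power of $u^2v^2$, we get a polynomial system with at most $m$ monomials and $N$ odd limit cycles in each quadrant.
\end{proof}

Real exponents allow us to store two coefficients of $F$ in the exponents of other monomials, where they cost nothing.

\begin{proposition}\label{Sharp}
For all $n,s\geqslant1$ there is a power-law system with at most $n+2s+1$ monomials and at least $ns$ odd limit cycles.
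\end{proposition}

\begin{proof}
On the half-plane $z>0$ consider
\begin{equation}\label{LogSeed}
\dot z=\alpha\ln z+\beta z(z-1)+\sum_{k=1}^{n-1}c_kz^{2k+1}-v,\quad \dot v=z-1.
\end{equation}
The integrals over $D_\rho$ of the derivatives of $\ln z$, $z(z-1)$ and $z^{2k+1}$ are, respectively,
\[
\sum_{j\geqslant0}\rho^{2j+2}\iint_{u^2+v^2\leqslant1}u^{2j}\,du\,dv,\qquad J_0(\rho),\qquad(2k+1)J_k(\rho).
\]
The first is not a polynomial, so these $n+1$ functions are linearly independent on $(0,1)$. Their matrix of values is thus invertible at some points $\rho_0<\dots<\rho_n$, and some linear combination of them equals $(-1)^i$ at each $\rho_i$. By Theorem~\ref{PP} we can fix $\alpha$, $\beta$ and the $c_k$ so that \eqref{LogSeed} has $n$ odd limit cycles.

Let $p$ be the polynomial of degree at most $2s-1$ with $p(a)=0$ and $ap'(a)=1$ for $a=1,\dots,s$. It has a further root between any two consecutive ones of these, so all its roots are positive and $p_0=p(0)\neq0$. The function
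\[
W(z,y)=\sum_{k=1}^{n-1}c_kz^{2k+1}-\frac1\delta\Big(p(y)-p_0+p_0z^{-\alpha\delta/p_0}\Big)
\]
has at most $n-1+2s$ monomials. For $a=1,\dots,s$, the substitution $y=ae^{\delta v}$ turns
\begin{equation}\label{LogCopied}
\dot z=\beta z(z-1)+W(z,y),\quad \dot y=\delta y(z-1)
\end{equation}
into \eqref{LogSeed}, up to an error that is $O(\delta)$ in $C^1$ on compact subsets of $z>0$. As in Lemma~\ref{Copy}, for small $\delta>0$ system \eqref{LogCopied} has $ns$ odd limit cycles in the first quadrant. Finally, the change of variables $z=xy^{\beta/\delta}$ transforms \eqref{LogCopied} into
\[
\dot x=y^{-\beta/\delta}\,W\big(xy^{\beta/\delta},y\big),\quad \dot y=\delta y\big(xy^{\beta/\delta}-1\big),
\]
which has at most $n+2s+1$ monomials.
\end{proof}

\begin{proposition}[Boros and Hofbauer \cite{BH}]\label{Three}
There is a power-law system with four monomials and at least three odd limit cycles.
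\end{proposition}

\begin{proof}
For $a,b>0$ let $U=U_{a,b}$ be the strictly convex function with $U(0)=0$ and $U'(u)=(e^{au}-e^{-bu})/(a+b)$. For $\tau>0$ put
\[
Z_U(\tau)=\int_{\mathbb{R}}e^{-\tau U}\,du,\qquad E_U=-Z_U'/Z_U>0.
\]
The identity $e^{au}=1+aU'+abU$, together with $\int_{\mathbb{R}}U'e^{-\tau U}du=0$, gives
\begin{equation}\label{Mean}
\int_{\mathbb{R}}e^{au}e^{-\tau U}\,du=Z_U\,(1+abE_U).
\end{equation}
Since $U''(0)=1$, Laplace's method shows that
\begin{equation}\label{Large}
Z_U\sim\sqrt{2\pi/\tau},\quad E_U\sim\frac1{2\tau}\qquad\text{as }\tau\to\infty.
\end{equation}
Taking $h=U(u)$ as the variable on each half-line, we have $Z_U=\int_0^\infty e^{-\tau h}w(h)\,dh$. Here $w$ is integrable near $0$, and $hw(h)\to1/a+1/b$ as $h\to\infty$ because $U'/U$ tends to $a$ at $+\infty$ and to $-b$ at $-\infty$. Hence $-\tau Z_U'\to1/a+1/b$ and
\begin{equation}\label{Small}
Z_U\sim\Big(\frac1a+\frac1b\Big)\ln\frac1\tau,\quad E_U\sim\frac1{\tau\ln(1/\tau)}\qquad\text{as }\tau\to0.
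\end{equation}

Now let $U=U_{1,4}$ and $V=U_{\lambda,\lambda}$. For $\lambda=2$, the quotient $Z_U/Z_V$ tends to $5/4$ at $0$ and to $1$ at $\infty$, so its logarithmic derivative $E_V-E_U$ is negative at some $\tau_2$. Fix $\lambda>2$ so close to $2$ that $4E_U-\lambda^2E_V$ is positive at $\tau_2$. By \eqref{Large} and \eqref{Small}, $E_U/E_V$ tends to $1$ at both ends, so $4E_U-\lambda^2E_V$ is negative at some $\tau_1<\tau_2$ and at some $\tau_3>\tau_2$. Fix $c<1$ so close to $1$ that
\[
\Phi=1+4E_U-c\,(1+\lambda^2E_V)
\]
has signs $-,+,-$ at $\tau_1,\tau_2,\tau_3$. Since $\Phi\to1-c>0$ at infinity, $\Phi$ has at least three zeros.

The system
\[
\dot u=\frac{e^{-\lambda v}-e^{\lambda v+2\lambda c\varepsilon u}}{2\lambda},\quad \dot v=\frac{e^{u+5\varepsilon v}-e^{-4u}}{5}
\]
is a power-law system with four monomials in the variables $x=e^u$, $y=e^v$. For $\varepsilon=0$ it is a global center with Hamiltonian $H=U(u)+V(v)$, and the integral of Theorem~\ref{PP} is $I(h)=\iint_{H\leqslant h}(e^u-ce^{\lambda v})\,du\,dv$. By Fubini's theorem and \eqref{Mean},
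\[
\tau\int_0^\infty e^{-\tau h}I(h)\,dh=\iint_{\mathbb{R}^2}(e^u-ce^{\lambda v})e^{-\tau H}\,du\,dv=Z_UZ_V\Phi.
\]
Laguerre's form of Descartes' rule \cite[Part~V, Chapter~1]{PS} says that a nonzero continuous function on $(0,\infty)$ changes sign at least as many times as its Laplace transform vanishes in the open interval of convergence. So $I$ changes sign at least three times, and Theorem~\ref{PP} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
The first two bounds follow by applying Lemma~\ref{Fold} to Propositions~\ref{Three} and~\ref{Sharp}. For the last one, let $s$ be an integer nearest to $(m-1)/4$ and let $n=m-1-2s$. Both are positive, and the integer
\[
ns=\frac{(m-1)^2}{8}-2\Big(s-\frac{m-1}{4}\Big)^2
\]
lies at most $1/2$ below $(m-1)^2/8$. Hence it equals $\lfloor(m-1)^2/8\rfloor$.
\end{proof}

\section{Further thoughts}\label{Sec4}

Lemma~\ref{Copy} does not ask where the limit cycles of \eqref{Lienard} come from, so better Li\'enard systems give better bounds. Han and Romanovski \cite{HR} proved that there is $C>0$ such that, for all large $d$, some equation $\ddot x+f(x)\dot x+g(x)=0$ with polynomials $f$, $g$ of degree at most $d$ has at least $Cd\ln d$ limit cycles. This has the following consequence, which to our knowledge is new.

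\begin{corollary}
There is $C'>0$ such that $\HM(m)\geqslant C'm^2\ln m$ for all large $m$.
\end{corollary}

\begin{proof}
Let $d=\lfloor m/4\rfloor$ and write the above equation in the form \eqref{Lienard}, with $F(x)=-\int_0^xf$ and $G=g$. These have at most $2d+2$ monomials between them. Select $N\geqslant Cd\ln d$ of its limit cycles.

To get odd cycles we use the standard argument of rotated vector fields \cite{Duff}, replacing $F$ by $F+\mu G$. At each cycle, the derivative of the displacement map with respect to $\mu$ is, up to sign, the integral of $G(x)^2=\dot y^2$ against a positive weight, so it is not zero. Thus each cycle of even multiplicity gives at least two odd ones for small $\mu$ of one sign. Choose the sign that serves at least half of these cycles. Since the odd ones persist, we get at least $N$ odd limit cycles. Now apply Lemma~\ref{Copy} with $r=m-2d-2\geqslant m/2-2$.
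\end{proof}

By the same argument, a lower bound of order $d^{\,\kappa}$ for Li\'enard equations of degree $d$ would give one of order $m^{\kappa+1}$ for $\HM(m)$. We do not know whether $\HM(m)$ grows at least like some power $m^{\theta}$ with $\theta>2$.

\end{document}
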